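# Azadkia–Chatterjee's dependence coefficient without hubs: sharp thresholds for approximate nearest neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In infinite dimension, one observation can be the nearest neighbor of arbitrarily many others. The theory of the Azadkia–Chatterjee coefficient and of related graph-based methods therefore rests on degree or continuity assumptions. We show that the obstacle disappears if edges may exceed the nearest neighbor distance by a constant factor $c$, and we determine which factors suffice. In every metric space, $c=2$ permits a $k$-neighbor graph with in-degrees at most $2k$. This gives a strongly consistent estimator and a universally consistent, asymptotically normal test of independence, with no assumption on a covariate in a separable metric space. For each $c\ge1$ we characterize the complete separable spaces in which universal consistency is attainable, for the coefficient and for classification. In infinite-dimensional Hilbert space this is the case exactly when $c>\sqrt2$. We also give a necessary and sufficient condition for a fixed covariate law, and compute the critical factor for Gaussian curves with polynomially decaying eigenvalues. For Brownian motion it is $1.017\ldots$

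## 1 Introduction

Let $Y$ be a real response with continuous distribution function $F$, and let $X$ be a covariate with law $\mu$ on a separable metric space $(H,d)$. With $G_x(t)=P(Y\ge t\mid X=x)$, consider

$$T(X,Y)=6\int \operatorname{Var}(G_X(t))\,dF(t)=6Q-2,\qquad Q=\int E\,G_X^2(t)\,dF(t).$$

This coefficient lies in $[0,1]$. It vanishes exactly under independence and equals one exactly when $Y$ is a measurable function of $X$. It goes back to Trutschnig (2011), Dette et al. (2013) and Chatterjee (2021). For $H=\mathbb R^p$, Azadkia and Chatterjee (2021) estimated it from the nearest neighbor graph of the covariates and proved strong consistency for all distributions. Central limit theorems are due to Shi et al. (2024) and Lin and Han (2022).

The Euclidean theory uses the fact that a point of $\mathbb R^p$ is the nearest neighbor of boundedly many others. The same fact underlies Stone's (1977) consistency theorem for nearest neighbor rules. Extensions to general spaces impose degree bounds as hypotheses; see Deb et al. (2020), Huang et al. (2022) and Chen et al. (2026). Hörmann and Strenger (2024) showed that such bounds can fail for functional data, because the graph can contain *hubs* whose degree grows polynomially. They proved weak consistency under a continuity condition on $x\mapsto G_x(t)$. They also proved a normal limit under independence when the maximal degree is $o_P(n^{1/4})$, and verified this condition for independent scores with very rapidly decaying variances.

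The difficulty is well known in classification. By results of Preiss (1983), Assouad and Quentin de Gromard (2006), Cérou and Guyader (2006) and Pestov (2025), the $k$-nearest neighbor rule is universally consistent in a complete separable space exactly when the space has $\sigma$-finite Nagata dimension. This excludes all infinite-dimensional Banach spaces. Györfi et al. (2026) give sufficient conditions on $\mu$ for regression. Universal consistency can be recovered by other methods, such as nets and Voronoi partitions (Hanneke et al., 2021; Györfi and Weiss, 2021) or, for $T$, a Borel isomorphism onto a subset of the line (Chatterjee, 2022). These methods do not guarantee that an observation is compared only with points at about its nearest neighbor distance, which is what controls the bias of a graph-based estimator.

We ask how much of this guarantee must be given up. Allow each edge to be at most $c$ times as long as the nearest neighbor distance of its starting point, and choose the graph with the most even in-degrees. We prove that this graph gives universal consistency whenever any graph with the same factor does, and we identify when that happens. The factor $c=2$ always suffices. For the usual spaces the answer is as follows.

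| Covariate space | Universal consistency is attainable exactly for |
|---|---|
| finite-dimensional normed space | $c\ge1$ |
| infinite-dimensional separable Hilbert space | $c>\sqrt2$ |
| $L^p([0,1])$, $1<p<\infty$ | $c>2^{\max\{1/p,\,1-1/p\}}$ |
| $L^1([0,1])$ or $C([0,1])$ | $c\ge2$ |

Below the threshold, every admissible graph can give an estimate close to $-2$ while $T$ is close to $1$.

Several ingredients have precedents. Zhu and Chen (2023) penalize squared degrees in graph-based tests, and Blanchard (2022) limits the reuse of a neighbor in online learning. Pestov (2013) studies approximate neighbor classification in $\mathbb R^p$. Shortcutting edges to reduce degrees is standard for spanning trees (Fekete et al., 1997), and a dilation by $2$ occurs in maximal inequalities for non-doubling measures (Sawano, 2005). To our knowledge, the characterizations for $c>1$ and the resulting thresholds are new.

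Section 2 defines the estimator and bounds the degrees. Section 3 contains the characterizations and the independence test. Section 4 treats Gaussian curves, and Section 5 gives the proofs.

## 2 A balanced estimator for $T(X,Y)$

Let $(X_i,Y_i)$, $i\ge1$, be independent copies of $(X,Y)$. Whenever $T$ is considered, $F$ is assumed continuous. Atoms of $\mu$ and ties among distances are allowed. We write $B(x,r)$ for the closed ball.

Fix $c\ge1$ and $1\le k<n$. Let $r_i$ be the $k$-th smallest of the distances $d(X_i,X_j)$, $j\le n$, $j\ne i$, and put

$$\Gamma_i=\{j\le n:\ j\ne i,\ d(X_i,X_j)\le c\,r_i\}.$$

A *$(c,k)$-graph* selects for each $i$ a set $\mathcal N_i\subset\Gamma_i$ of $k$ indices. Its edges are the pairs $(i,j)$ with $j\in\mathcal N_i$. The selection may depend measurably on $X_1,\dots,X_n$ and on randomization independent of the data. For $k=1$ we speak of a *$c$-graph* and write $\mathcal N_i=\{N(i)\}$. Given a graph, set

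$$\widehat Q_n=\frac1{nk}\sum_{i=1}^n\sum_{j\in\mathcal N_i}\min\{F_n(Y_i),F_n(Y_j)\},\qquad \widehat T_n=6\widehat Q_n-2,$$

where $F_n$ is the empirical distribution function of the responses. For $c=k=1$ this is the estimator studied by Hörmann and Strenger (2024).

Let $L_{j,n}=|\{i:j\in\mathcal N_i\}|$ and $L_n=\max_jL_{j,n}$. We call a $(c,k)$-graph *balanced* if it minimizes $\sum_jL_{j,n}^2$ among all $(c,k)$-graphs. A minimizer can be found in polynomial time as a minimum cost flow, and any minimizer may be used in $\widehat T_n$.

One configuration forces a hub. Call $x_1,\dots,x_m$ the leaves of a *$c$-star* with center $h\in H$ if

$$d(x_s,x_t)>c\max\{d(x_s,h),d(x_t,h)\}\qquad\text{for all }s\ne t. \tag{1}$$

If a sample consists of the leaves and the center, every $c$-graph joins all leaves to the center. For $A\subset H$, let $m_c(A)$ be the supremum of the number of leaves over all $c$-stars with leaves in $A$ and center in $H$. Our first result says that stars are the only obstruction to small degrees.

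**Theorem 1.** *Let $A\subset H$ satisfy $m_c(A)<\infty$. For arbitrary points $X_1,\dots,X_n\in H$, every balanced $(c,k)$-graph satisfies*

$$\sum_{j=1}^n\big(L_{j,n}-k(m_c(A)+1)\big)_+\le k\,|\{i\le n:X_i\notin A\}|. \tag{2}$$

*In particular $L_n\le k(m_c(H)+1)$, and*

1. *$L_n\le2k$ in every metric space if $c\ge2$;*
2. *$L_n\le k\lceil c^2/(c^2-2)\rceil$ in every Hilbert space if $c>\sqrt2$.*

For $k=1$, the best possible degree bound is thus $m_c(H)$ or $m_c(H)+1$. In the age distribution data of Hörmann and Strenger (2024), one curve is the nearest neighbor of 66 others. For any sample of curves in $L^2$, balancing gives $L_n\le9$ with $c=3/2$, and $L_n\le2$ with $c=2$.

**Remark 1.** For $c=2$ and $k=1$, the bound $L_n\le2$ can be attained without optimization. Sort the points that have the same nearest neighbor $h$ by their distance from $h$. Join the first to $h$ and each of the others to its predecessor. The triangle inequality shows that this is a $2$-graph. Theorem 4 and Corollary 2 below apply to it.

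## 3 Main results

We first determine the spaces in which a given factor works for all distributions. To include classification, consider labels $Y_i\in\{0,1\}$ and regard $X_1$ as the query. Call a classifier *$(c,k)$-local* if it predicts $Y_1$ from $X_1,\dots,X_n$, independent randomization, and the labels $Y_j$ with $j\in\Gamma_1$. It is universally consistent if its error probability tends to the Bayes error under every law.

**Theorem 2.** *Let $H$ be complete and separable, let $c\ge1$, and let $1\le k_n<n$ with $k_n/n\to0$. The following are equivalent.*

*(i) $H$ is a countable union of sets $A$ with $m_c(A)<\infty$.*

*(ii) For every law of $(X,Y)$, balanced $(c,k_n)$-graphs give $\widehat T_n\to T(X,Y)$ almost surely.*

*(iii) For every law of $(X,Y)$, some sequence of $(c,k_n)$-graphs gives $\widehat T_n\to T(X,Y)$ in probability.*

*If $k_n\to\infty$, they are also equivalent to:*

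*(iv) There is a universally consistent sequence of $(c,k_n)$-local classifiers.*

*If (i) fails, then for each $\delta\in(0,1)$ there are a law with $T(X,Y)=1-\delta^2$ and a subsequence along which*

$$P\big(\widehat T_n\le-2+7\delta\ \text{ for all $(c,k_n)$-graphs}\big)\to1. \tag{3}$$

The graphs in (iii) may be tailored to the law. In (iv), majority vote along the balanced graph works. Completeness is needed only for the necessity of (i).

For $c=1$, condition (i) is $\sigma$-finiteness of the Nagata dimension. For $c\ge2$ it always holds. In a Banach space, the transition takes place at the finite version of Kottman's (1970) separation constant,

$$\kappa(H)=\inf\{c\ge1:\ \text{sets of unit vectors with mutual distances}>c\text{ have bounded size}\}.$$

**Corollary 1.** *Let $H\neq\{0\}$ be a separable Banach space. The conditions of Theorem 2 hold if and only if $m_c(H)<\infty$. They hold for $c>\kappa(H)$ and fail for $c<\kappa(H)$. Moreover:*

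1. *If $H$ is infinite-dimensional, they fail for all $c\le\sqrt2$.*
2. *If $H=L^p([0,1])$, $1<p<\infty$, they hold exactly for $c>2^{\max\{1/p,\,1-1/p\}}$.*
3. *If $H=L^1([0,1])$ or $C([0,1])$, they hold exactly for $c\ge2$.*

A particular covariate law may need a smaller factor than its ambient space. The balanced graph adapts to this without knowledge of $\mu$. From now on we take $k=1$ in the statements. For a Borel set $Z$, define

$$\pi_n(Z)=P(X_j\in Z\text{ for all }j\in\Gamma_1).$$

**Theorem 3.** *Fix $c\ge1$ and a law $\mu$ on a separable metric space. The following are equivalent.*

*(i) $\pi_n(Z_n)\to0$ whenever $\mu(Z_n)\to0$.*

*(ii) For every law of $(X,Y)$ with $X\sim\mu$, balanced $c$-graphs give $\widehat T_n\to T(X,Y)$ in probability.*

*(iii) For every such law, some sequence of $c$-graphs gives $\widehat T_n\to T(X,Y)$ in probability.*

For $c=1$ and in the absence of ties, this says that the original estimator is consistent for all responses exactly when the laws of $X_{N(1)}$ are contiguous to $\mu$.

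We turn to inference. Let $f_n=|\{i:N(N(i))=i\}|$ and

$$\sigma_n^2=\frac25\Big(1+\frac{f_n}n\Big)+\frac4{5n}\sum_{j=1}^n(L_{j,n}-1)^2,\qquad \mathcal I_n=\frac{\sqrt n\,\widehat T_n}{\sigma_n}.$$

This variance has the form familiar from the Euclidean case (Shi et al., 2024).

**Theorem 4.** *Suppose that the $c$-graphs satisfy $L_n\le D$ for all $n$. There is a constant $C$, depending only on $D$, with the following properties.*

*(a) If $X$ and $Y$ are independent, then $\sup_z|P(\mathcal I_n\le z)-\Phi(z)|\le Cn^{-1/3}$.*

*(b) If $\int|G_x-G_{x'}|\,dF\le\omega(d(x,x'))$ for all $x,x'$ and a nondecreasing function $\omega$, then*

$$E|\widehat T_n-T(X,Y)|\le6\,E\,\omega(c\,r_1)+Cn^{-1/2}.$$

By Theorem 1 we can always take $c=D=2$. Then $C$ is an absolute constant and $2/5\le\sigma_n^2\le8/5$. For a Hölder modulus, (b) retains the usual nearest neighbor bias bound up to a constant factor, whatever the law of $X$.

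**Corollary 2.** *Under the degree bound of Theorem 4, $\widehat T_n\to T(X,Y)$ almost surely. The test that rejects independence when $\mathcal I_n>\Phi^{-1}(1-\alpha)$ has asymptotic level $\alpha$, uniformly over all separable spaces and null laws. Under every alternative, $\mathcal I_n\to\infty$ almost surely.*

**Remark 2.** The construction applies to other graph-based methods. If the indices are shuffled at random before balancing, exchangeability and Theorem 1 give, for $c=2$ and Borel $g\ge0$,

$$E\,\frac1k\sum_{j\in\mathcal N_1}g(X_j)\le2\,Eg(X).$$

This is Stone's lemma with constant $2$ in every separable metric space. Also, the proof of Proposition 1 below applies to responses in a Polish space. It shows that the empirical law of $(Y_i,Y_j)$ over the edges converges weakly, almost surely, to the law of two responses drawn independently given $X$. This gives the convergence of the graph averages in Deb et al. (2020) and Huang et al. (2022) for bounded continuous kernels.

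## 4 Illustration: Gaussian curves

The counterexamples behind Theorem 2 are Cantor-type measures. A nontrivial threshold also occurs for standard functional models. For $a>1$, with $\mathrm B$ the beta function, put

$$\beta_1=\frac{(a+1)\pi}{2a\sin(\pi/a)},\qquad \beta_2=a\,4^{1/a-1}\,\mathrm B\Big(\frac{a+1}{2a},\frac{a-1}a\Big),\qquad c_a=\Big(\frac{\beta_2}{\beta_1}\Big)^{a/2}.$$

**Theorem 5.** *Let $X$ be Gaussian in a separable Hilbert space, with covariance eigenvalues $\lambda_\ell\sim C\ell^{-a}$ for some $C>0$ and $a>1$. Then $c_a>1$, and the following hold.*

*(a) If $c>c_a$, balanced $c$-graphs give $\widehat T_n\to T(X,Y)$ in probability for every response.*

*(b) If $1\le c<c_a$ and $\delta\in(0,1)$, there is a response $Y$ with continuous distribution that is a function of $X$, so that $T(X,Y)=1$, and yet*

$$P\big(\widehat T_n\le-2+7\delta\ \text{ for all $c$-graphs}\big)\to1\qquad\text{as }n\to\infty.$$

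For Brownian motion in $L^2([0,1])$ we have $a=2$ and

$$c_2=\frac4{3\pi}\,\mathrm B\Big(\frac34,\frac12\Big)=1.0170\ldots$$

Thus the continuity condition of Hörmann and Strenger (2024) cannot be dropped for exact neighbors, even for Brownian covariates. Allowing edges that are two percent longer makes it unnecessary. We do not settle the boundary case $c=c_a$.

## 5 Proofs

### 5.1 Proof of Theorem 1

The first lemma uses the alternating path argument of load balancing; compare Harvey et al. (2006) for $k=1$. For $J\subset\{1,\dots,n\}$, let

$$\Delta(J)=\sum_{i=1}^n\big(k-|\Gamma_i\setminus J|\big)_+.$$

**Lemma 1.** *For every integer $D\ge0$, every $(c,k)$-graph satisfies*

$$\sum_j(L_{j,n}-D)_+\ge\max_J\{\Delta(J)-D|J|\},$$

*with equality if the graph is balanced.*

*Proof.* At least $\Delta(J)$ edges end in $J$, which proves the inequality.

Suppose the graph is balanced. Write $j\to j'$ if some $i$, called a witness, has $j\in\mathcal N_i$ and $j'\in\Gamma_i\setminus\mathcal N_i$. Let $J$ consist of the vertices with in-degree greater than $D$ and all vertices reachable from them by such steps.

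We claim that $L_{j,n}\ge D$ on $J$. Otherwise, take a shortest path $j_0\to\dots\to j_s$ with $L_{j_0,n}\ge D+1$ and $L_{j_s,n}\le D-1$. Its steps have distinct witnesses, since a repeated witness would give a shortcut. Let the witness of each step $j_t\to j_{t+1}$ replace $j_t$ by $j_{t+1}$. This lowers $L_{j_0,n}$ by one, raises $L_{j_s,n}$ by one and preserves all other in-degrees. The sum of squares decreases, a contradiction.

If $\mathcal N_i$ meets $J$, then $\Gamma_i\setminus J\subset\mathcal N_i$ by the definition of $J$. It follows that $|\mathcal N_i\cap J|=(k-|\Gamma_i\setminus J|)_+$ for every $i$. Hence

$$\sum_j(L_{j,n}-D)_+=\sum_{j\in J}(L_{j,n}-D)=\Delta(J)-D|J|.\qquad\square$$

**Lemma 2.** *In a nonzero normed space, $m_c(H)$ is the supremum of the sizes of sets of unit vectors with mutual distances greater than $c$.*

*Proof.* Such vectors form a $c$-star with center $0$. Conversely, consider a $c$-star with center $0$ and at least two leaves $x_s$. By (1), no leaf is zero. Put $u_s=x_s/\|x_s\|$. If $s\ne t$ and $\lambda=\|x_s\|/\|x_t\|\le1$, then

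$$c<\|u_t-\lambda u_s\|\le(1-\lambda)+\lambda\|u_t-u_s\|.$$

Since $c\ge1$, this forces $\|u_t-u_s\|>c$. $\square$

*Proof of Theorem 1.* Put $m=m_c(A)$, fix $J$, and let

$$S=\{i\notin J:\ X_i\in A,\ |\Gamma_i\setminus J|<k\}.$$

The indices outside $S$ contribute at most $k|\{i:X_i\notin A\}|+k|J|$ to $\Delta(J)$. Let $K_i\subset\Gamma_i$ be a set of $k$ exact nearest neighbors of $i$. An index $i\in S$ contributes at most $|K_i\cap J|$. So the total contribution of $S$ is at most $\sum_{j\in J}|S_j|$, where $S_j=\{i\in S:j\in K_i\}$.

We show that $|S_j|\le km$. Pick $i\in S_j$ with the largest $r_i$, delete $i$ and all members of $\Gamma_i$ from $S_j$, and repeat until nothing is left. Each round deletes at most $k$ indices, because $S_j\cap J=\emptyset$ and $|\Gamma_i\setminus J|\le k-1$. If $i$ is picked before $i'$, then

$$d(X_i,X_{i'})>c\,r_i=c\max\{r_i,r_{i'}\}\ge c\max\{d(X_i,X_j),d(X_{i'},X_j)\}.$$

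The picked points lie in $A$ and form a $c$-star with center $X_j$. Thus there are at most $m$ rounds.

We have proved $\Delta(J)\le k|\{i:X_i\notin A\}|+k(m+1)|J|$, and Lemma 1 gives (2).

For $c\ge2$, the triangle inequality gives $m_c(H)=1$. In a Hilbert space, $m$ unit vectors satisfy $\sum_{s\ne t}\|u_s-u_t\|^2\le2m^2$. For $c>\sqrt2$, Lemma 2 therefore gives $m_c(H)<c^2/(c^2-2)$. $\square$

### 5.2 Proofs of Theorem 2 and Corollary 1

Write $\mathbb A_n$ for the average over the $nk$ edges $(i,j)$, and $\mu_n$ for the empirical law of the covariates. Put

$$\widetilde Q_n=\mathbb A_n\min\{F(Y_i),F(Y_j)\}=\int\mathbb A_n1\{Y_i\ge t\}1\{Y_j\ge t\}\,dF(t).$$

Then $|\widehat Q_n-\widetilde Q_n|\le\|F_n-F\|_\infty$. For integers $M\ge1$, define

$$e_n(M)=\frac1{nk}\sum_j(L_{j,n}-Mk)_+.$$

**Proposition 1.** *Consider $(c,k_n)$-graphs with $k_n/n\to0$. Suppose that $\lim_M\limsup_ne_n(M)=0$ almost surely. Let $u,v$ be Borel functions with values in $[0,1]$, and put $\bar u(x)=E[u(Y)\mid X=x]$ and $\bar v(x)=E[v(Y)\mid X=x]$. Then, almost surely,*

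$$\mathbb A_n|\bar v(X_i)-\bar v(X_j)|\to0,\qquad \mathbb A_nu(Y_i)v(Y_j)\to E\,\bar u(X)\bar v(X),\qquad \widehat T_n\to T(X,Y).$$

*If instead $\lim_M\limsup_nE\,e_n(M)=0$, these limits hold in probability.*

*Proof.* Partition $H$ into countably many Borel cells of diameter at most $\eta$. If a cell contains more than $k_n$ observations, all of them have $r_i\le\eta$. For any $q$, the proportion of indices with $r_i>\eta$ is therefore at most $qk_n/n$ plus the $\mu_n$-mass outside the first $q$ cells. So this proportion tends to zero almost surely. Consequently $\mathbb A_n|g(X_i)-g(X_j)|\to0$ almost surely for every bounded Lipschitz function $g$.

For Borel $w:H\to[0,1]$ we have

$$\mathbb A_nw(X_j)\le M\int w\,d\mu_n+e_n(M).$$

Choose a Lipschitz function $g:H\to[0,1]$ with $\int|\bar v-g|\,d\mu\le M^{-2}$, and take $w=|\bar v-g|$. The triangle inequality and the strong law give

$$\mathbb A_n|\bar v(X_i)-\bar v(X_j)|\le e_n(M)+(M+1)M^{-2}+o(1)\quad\text{a.s.} \tag{4}$$

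Next consider $\mathbb A_n[u(Y_i)v(Y_j)-\bar u(X_i)\bar v(X_j)]$. The edges that end at a vertex of in-degree greater than $2Mk$ make up a proportion of at most $2e_n(M)$. Given the covariates and the graph, the contribution of the other edges is a centered function of independent responses. Changing one response changes it by at most $(2M+1)/n$. By the bounded differences inequality, its absolute value exceeds $\eta$ with probability at most $2\exp(-2n\eta^2/(2M+1)^2)$, so it tends to zero almost surely. Together with (4) and the strong law, this gives

$$|\mathbb A_nu(Y_i)v(Y_j)-E\,\bar u(X)\bar v(X)|\le3e_n(M)+(M+1)M^{-2}+o(1)\quad\text{a.s.}$$

Letting $n\to\infty$ and then $M\to\infty$ proves the first two limits in either mode. For the third, take $u=v=1_{[t,\infty)}$ and integrate with respect to $F$. Fubini's theorem and dominated convergence give $\widetilde Q_n\to Q$, and the Glivenko–Cantelli theorem gives $\widehat Q_n\to Q$. $\square$

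The next construction follows the one used by Preiss (1983) and Pestov (2025) for exact neighbors.

**Lemma 3.** *In the setting of Theorem 2, suppose that (i) fails, and let $\delta\in(0,1)$. There are a law $\mu$, a countable set $Z$ with $\mu(Z)=\delta$, and a subsequence along which*

$$P\big(X_1\notin Z,\ \text{and }X_j\notin Z\text{ for some }j\in\Gamma_1\big)\to0. \tag{5}$$

*Moreover, some Borel function $\varphi:H\to[0,1]$ is uniformly distributed under $\mu(\,\cdot\mid Z^c)$.*

*Proof.* Call a set small if it is a countable union of sets with finite $m_c$. The union $O$ of all small open sets is small, by separability. Hence $S=H\setminus O$ is nonempty. If an open set $V$ meets $S$, then $m_c(V\cap S)=\infty$. Otherwise $V$ would be small, and so contained in $O$.

We construct families $\mathcal B_l$, $l\ge0$, each consisting of $N_l$ disjoint closed balls with centers in $S$ and common radius $\varepsilon_l$. Start with one ball. Given $\mathcal B_l$, put $w_l=\delta2^{-l-1}/N_l$. Choose $n_l\ge2$, larger than the previous choices, such that

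$$(n_l-1)w_l\ge2k_{n_l}+l.$$

For each $B=B(z,\varepsilon_l)\in\mathcal B_l$, choose a $c$-star with $b_l=(l+1)n_l$ leaves $z_s\in S\cap B(z,\varepsilon_l/4)$. Denote its center by $h_B$. Since (1) is strict, we can take $0<\varepsilon_{l+1}\le\varepsilon_l/4$ so small that, for every $B$, the balls $B_s=B(z_s,\varepsilon_{l+1})$ satisfy

$$c\,d(x,h_B)<\min\{d(x,x'),\varepsilon_l/2\}\qquad(x\in B_s,\ x'\in B_t,\ s\ne t). \tag{6}$$

These balls are disjoint and lie in $B(z,\varepsilon_l/2)$. Together, over all $B$, they form $\mathcal B_{l+1}$.

By completeness, $K=\bigcap_l\bigcup_{B\in\mathcal B_l}B$ is homeomorphic to $\prod_l\{1,\dots,b_l\}$. Let $\nu$ be the image of the uniform product measure. It has no atoms and gives mass $1/N_l$ to each ball of $\mathcal B_l$. Expansion in the mixed base $(b_l)$ defines a function $\varphi$ that is uniform under $\nu$. Let $Z$ be the set of all centers $h_B$, and put

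$$\mu=(1-\delta)\nu+\sum_l\sum_{B\in\mathcal B_l}w_l\,\delta_{h_B},$$

where $\delta_h$ is the point mass at $h$. Then $\mu(Z)=\delta$ and $\mu(\,\cdot\mid Z^c)=\nu$.

Take $n=n_l$ with $l\ge1$, and condition on $X_1=x\in K\setminus Z$. Say $x\in B_s\subset B\in\mathcal B_l$. By Chebyshev's inequality, with probability at least $1-4/l$, at least $k_n$ other observations equal $h_B$. In that case $r_1\le d(x,h_B)$. By (6), the ball $B(x,cr_1)$ then lies in $B$ and misses every $B_t$ with $t\ne s$, so it meets $K$ only inside $B_s$. Almost surely, all observations outside $Z$ lie in $K$. The probability that another observation lies in $B_s\setminus Z$ is at most $n_l/N_{l+1}\le1/(l+1)$. This proves (5). $\square$

*Proof of Theorem 2.* Assume (i). Passing to the closure does not change $m_c$, and $m_c(A\cup A')\le m_c(A)+m_c(A')$. So there are closed sets $A_l\uparrow H$ with $m_c(A_l)<\infty$. For balanced graphs, Theorem 1 gives $e_n(M)\le\mu_n(A_l^c)$ whenever $M>m_c(A_l)$. Proposition 1 now gives (ii), which implies (iii).

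To deduce (iv) from (i), shuffle the indices before balancing, so that the construction is exchangeable. Let $\eta(x)=P(Y=1\mid X=x)$ and $\widehat\eta=k_n^{-1}\sum_{j\in\mathcal N_1}Y_j$. The first limit in Proposition 1 does not use continuity of $F$, so

$$E|\widehat\eta-\eta(X_1)|\le k_n^{-1/2}+E\,\mathbb A_n|\eta(X_i)-\eta(X_j)|\to0.$$

The excess error of the classifier $1\{\widehat\eta>1/2\}$ is at most twice the left side.

Now suppose that (i) fails, and take $\mu,Z,\varphi$ from Lemma 3. On $\{X\in Z\}$, let $Y$ be an independent uniform variable on $[0,1]$. On $\{X\notin Z\}$, let $Y=1+\varphi(X)$. Then $F$ is continuous and

$$T(X,Y)=1-6\int E[G_X(1-G_X)]\,dF=1-6\delta^2\int_0^1t(1-t)\,dt=1-\delta^2.$$

An edge with an endpoint in $Z$ has $\min\{F_n(Y_i),F_n(Y_j)\}\le F_n(1)$. Hence, for all graphs at once,

$$\widehat Q_n\le F_n(1)+\frac1n\big|\{i:X_i\notin Z,\ X_j\notin Z\text{ for some }j\in\Gamma_i\}\big|. \tag{7}$$

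Along the subsequence in (5), the right side tends to $\delta$ in probability. This proves (3), and (iii) fails.

Finally, consider the two labelings $Y=0$ and $Y=1\{X\notin Z\}$. Both have Bayes error zero. By (5), on an event of probability $1-\delta-o(1)$ along the subsequence, a local classifier receives the same input under both while the correct answers differ. Thus (iv) fails. $\square$

*Proof of Corollary 1.* Under (i), Baire's theorem gives a closed set with finite $m_c$ and nonempty interior. Any star can be translated and scaled into this set, so $m_c(H)<\infty$. The converse is trivial, and the statement about $\kappa(H)$ follows from Lemma 2.

The $m$ vertices of a regular Euclidean simplex on the unit sphere have mutual distances $\sqrt{2m/(m-1)}>\sqrt2$. By Dvoretzky's theorem, an infinite-dimensional Banach space contains Euclidean spaces of every finite dimension with distortion arbitrarily close to one. This proves part 1.

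For part 2, put $\kappa_p=2^{\max\{1/p,1-1/p\}}$. We use the classical interpolation argument (Wells and Williams, 1975). Equip $\{1,\dots,m\}$ and its square with the uniform probability measures. The map $(a_s)\mapsto(a_s-a_t)$ has $L^p$-norm at most $2$ for $p=1,\infty$, and at most $\sqrt2$ for $p=2$. By the Riesz–Thorin theorem its norm is at most $\kappa_p$. Apply this pointwise to $m$ unit vectors of $L^p([0,1])$ with mutual distances greater than $c$, and integrate. We obtain $(1-1/m)c^p\le\kappa_p^p$, which bounds $m$ if $c>\kappa_p$.

It remains to find arbitrarily large stars for $c=\kappa_p$. If $p\ge2$, let $m$ be even, and let $u_1,\dots,u_m$ be the coordinates of a uniformly chosen sign vector with sum zero. Then $\|u_s\|_p=1$ and

$$\|u_s-u_t\|_p^p=2^{p-1}m/(m-1)>\kappa_p^p.$$

If $1<p<2$, take disjointly supported unit vectors $v_s$ and put $u_s=v_s-\varepsilon\sum_{t\ne s}v_t$. Their mutual distances equal $2^{1/p}(1+\varepsilon)$. Their norms equal $(1+(m-1)\varepsilon^p)^{1/p}$, which is less than $1+\varepsilon$ for small $\varepsilon>0$.

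For part 3, both spaces contain $\ell^1$ isometrically, and its basis vectors have mutual distance $2$. $\square$

### 5.3 Proof of Theorem 3

*(i) implies (ii).* We construct a randomized graph that depends on $\mu$ and has few edges ending in hubs. Lemma 1 then transfers this property to the balanced graph.

Fix $\varepsilon\in(0,1)$ and put $\tau=\log(1/\varepsilon)$. By (i), there are $\delta\in(0,1/2)$ and $n_0$ such that

$$\pi_n(Z)\le\varepsilon\qquad\text{whenever }n\ge n_0\text{ and }\mu(Z)\le\delta. \tag{8}$$

Fix $n\ge n_0$ with $\tau/(n-1)<1/2$. For a Borel set $Z$ with $\mu(Z)\le\delta$, let $\rho(x)$ be the smallest radius with $\mu(B(x,\rho(x))\setminus Z)\ge\tau/(n-1)$. Define

$$w_Z(x,y)=1\{y\notin Z\}\big(1\{d(x,y)<\rho(x)\}+\vartheta(x)1\{d(x,y)=\rho(x)\}\big),$$

where $\vartheta(x)\in[0,1]$ is the smallest number for which $\int w_Z(x,y)\,\mu(dy)=\tau/(n-1)$. The function

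$$g_Z(y)=(n-1)\int w_Z(x,y)\,\mu(dx)$$

is bounded and nonnegative, has integral $\tau$, and vanishes on $Z$. For $Z=\emptyset$, it is proportional to a fixed-mass selection density of Györfi et al. (2026).

Let $g^*$ be the element of least norm in the closed convex hull of the functions $g_Z$ in $L^2(\mu)$. Then $g^*\ge0$, $\int g^*d\mu=\tau$, and $\|g^*\|_2^2\le\langle g^*,g_Z\rangle$ whenever $\mu(Z)\le\delta$. By Markov's inequality we may take $Z=\{g^*>\tau/\delta\}$, which gives $\|g^*\|_2^2\le\tau^2/\delta$. Hence there is a finite convex combination

$$g=\sum_sp_sg_{Z_s}\qquad\text{with}\qquad\|g\|_2^2\le\tau^2/\delta+1.$$

Let each index $i$ independently draw $s(i)$ with probabilities $(p_s)$. It then marks each $j\ne i$ with probability $w_{Z_{s(i)}}(X_i,X_j)$, using independent coins. The probability that $i$ marks nobody is $(1-\tau/(n-1))^{n-1}\le\varepsilon$. If $i$ marks somebody, the form of $w_Z$ shows that it marks an observation that is nearest to $X_i$ among the other observations outside $Z_{s(i)}$. Such an observation belongs to $\Gamma_i$ as soon as any observation outside $Z_{s(i)}$ does.

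By (8), therefore, $i$ marks a member of $\Gamma_i$ with probability at least $1-2\varepsilon$. In that case let $N(i)$ be such a member. Otherwise let $N(i)$ be an exact nearest neighbor.

Let $\Lambda_j$ be the number of marks received by $j$. Given $X_j$, it is binomial with mean $g(X_j)$. Thus

$$E\Lambda_j^2\le C_\varepsilon:=\tau^2/\delta+1+\tau.$$

Since $(\Lambda_j-M)_+\le\Lambda_j^2/M$, the graph just constructed has

$$E\,e_n(M)\le2\varepsilon+C_\varepsilon/M.$$

By Lemma 1, the same bound holds for every balanced $c$-graph. The constant $C_\varepsilon$ does not depend on $n$. Hence $\lim_M\limsup_nE\,e_n(M)=0$, and Proposition 1 gives (ii).

*(ii) implies (iii).* This is immediate.

*(iii) implies (i).* Suppose that (i) fails. Then there are $\varepsilon>0$, a subsequence $(n_l)_{l\ge1}$ and Borel sets $Z_l$ with $\mu(Z_l)\le2^{-l}\varepsilon/6$ and $\pi_{n_l}(Z_l)\ge\varepsilon$. Their union $Z$ has $\mu(Z)\le\varepsilon/6$ and $\pi_{n_l}(Z)\ge\varepsilon$.

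Put $Y=V+1\{X\notin Z\}$, with $V$ uniform on $[0,1]$ and independent of $X$. Then $F(Y)\le\mu(Z)+V1\{X\notin Z\}$, so

$$\min\{F(Y_i),F(Y_{N(i)})\}\le\mu(Z)+\min\{V_i,V_{N(i)}\}\,1\{X_{N(i)}\notin Z\}.$$

The $V_i$ are independent of the covariates and the graph. For any sequence of $c$-graphs, it follows that $E\widetilde Q_{n_l}\le\varepsilon/6+(1-\varepsilon)/3$. Thus $\limsup_lE\widehat T_{n_l}\le-\varepsilon$. Since $\widehat T_n$ is bounded and $T\ge0$, (iii) fails. $\square$

### 5.4 Proofs of Theorem 4 and Corollary 2

We use Theorem 2.2 of Rinott (1994). Let $S$ be a sum of $n$ centered variables, each bounded in absolute value by $b$, with a dependency graph of maximal degree less than $q$. If $v^2=\operatorname{Var}S>0$, then

$$\sup_z|P(S/v\le z)-\Phi(z)|\le\frac{qb}{\sqrt{2\pi}\,v}+\frac{16\sqrt n\,q^{3/2}b^2}{v^2}+\frac{10nq^2b^3}{v^3}. \tag{9}$$

Below, $C$ denotes constants that depend only on $D$.

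*Proof of Theorem 4.* (a) Condition on the graph. The variables $U_i=F(Y_i)$ are independent and uniform. Put $\zeta_i=\min\{U_i,U_{N(i)}\}$. Almost surely, $\widehat Q_n=n^{-2}\sum_{i,l}1\{U_l\le\zeta_i\}$. With

$$\phi(u,z)=1\{u\le z\}-z-(1-u)^2+\tfrac13,$$

we obtain $\widehat Q_n-\frac13=S/n+R$, where

$$S=\sum_i\big(\zeta_i+(1-U_i)^2-\tfrac23\big),\qquad R=\frac1{n^2}\sum_{i,l}\phi(U_l,\zeta_i).$$

For fixed $u,z\in[0,1]$ we have $E\phi(U_l,z)=E\phi(u,\zeta_i)=0$. Hence $E\,\phi(U_l,\zeta_i)\phi(U_{l'},\zeta_{i'})$ vanishes if one of the sets $\{l\}$, $\{i,N(i)\}$, $\{l'\}$, $\{i',N(i')\}$ is disjoint from the other three. Otherwise their intersection graph has at most two components. By the degree bound, there are at most $Cn^2$ such quadruples. Thus $ER^2\le Cn^{-2}$.

Let $\psi(u)=u-u^2/2-1/3$ and $\chi(u,u')=\min\{u,u'\}-1/3-\psi(u)-\psi(u')$. The kernel $\chi$ is centered in each argument, $E\psi^2(U_1)=1/45$, and $E\chi^2(U_1,U_2)=1/90$. Since

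$$S=\sum_j(L_{j,n}-1)\psi(U_j)+\sum_i\chi(U_i,U_{N(i)}),$$

orthogonality gives

$$\operatorname{Var}S=\frac1{45}\sum_j(L_{j,n}-1)^2+\frac{n+f_n}{90}=\frac{n\sigma_n^2}{36}\ge\frac n{90}.$$

Therefore $\mathcal I_n=S/\sqrt{\operatorname{Var}S}+6\sqrt nR/\sigma_n$. The summands in the definition of $S$ are bounded by one and have a dependency graph of degree at most $2D$. By (9), the first term is within Kolmogorov distance $Cn^{-1/2}$ of the standard normal law. By Chebyshev's inequality, the second exceeds $n^{-1/3}$ in absolute value with probability at most $Cn^{-1/3}$. These bounds are uniform over the graphs, and (a) follows.

(b) The Dvoretzky–Kiefer–Wolfowitz inequality gives $E|\widehat Q_n-\widetilde Q_n|\le Cn^{-1/2}$. Given the covariates and the graph, $\widetilde Q_n$ has variance at most $C/n$ and mean $n^{-1}\sum_i\int G_{X_i}G_{X_{N(i)}}dF$. This mean differs from $n^{-1}\sum_i\int G_{X_i}^2dF$ by at most $n^{-1}\sum_i\omega(cr_i)$. The variables $\int G_{X_i}^2dF$ are independent, lie in $[0,1]$ and have mean $Q$. This proves (b). $\square$

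*Proof of Corollary 2.* We have $e_n(M)=0$ for $M\ge D$, so Proposition 1 gives strong consistency. The statement on the level follows from Theorem 4(a). Under an alternative, $T>0$ and $\sigma_n$ is bounded. $\square$

### 5.5 Proof of Theorem 5

We compare two radii: the distance to the nearest observation, and the distance needed to reach an observation outside any prescribed set of vanishing probability. The first is governed by small ball probabilities with random centers (Dereich, 2003; Dereich and Lifshits, 2005). The second corresponds to source coding with a prescribed output law (Saldi et al., 2015; Qian et al., 2024). We derive both by a change of measure.

After translation, scaling and restriction to the support, we may assume that $EX=0$, that $\lambda_\ell\sim\ell^{-a}$, and that the corresponding eigenvectors $v_\ell$ form an orthonormal basis. Put $\xi_\ell(x)=\langle x,v_\ell\rangle/\sqrt{\lambda_\ell}$. For $t>0$, define $\rho=\rho(t)\in(0,1)$ by $t=\rho/(1-\rho^2)$, and set

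$$\phi_1(t)=\frac12\Big(\log(1+t)+\frac t{1+t}\Big),\qquad \phi_2(t)=\frac\rho{1+\rho}-\frac12\log(1-\rho^2).$$

Differentiation gives

$$t\phi_1'(t)=\tfrac12\big(1-(1+t)^{-2}\big),\qquad t\phi_2'(t)=t(1-\rho)=\frac\rho{1+\rho}.$$

Both of these functions are increasing and bounded by $1/2$. Write $I(\phi)=\int_0^\infty\phi(u^{-a})\,du$.

**Lemma 4.** *For $b=1,2$ we have $I(\phi_b)=\beta_b$ and $I(t\phi_b')=\beta_b/a$. Moreover, $\beta_2>\beta_1$.*

*Proof.* Integration by parts gives $I(\phi_b)=aI(t\phi_b')$. The value of $I(\phi_1)$ follows from

$$\int_0^\infty\log(1+u^{-a})\,du=a\int_0^\infty\frac{du}{1+u^a}=\frac\pi{\sin(\pi/a)}.$$

For $\phi_2$, substitute $w=(1-\rho)/(1+\rho)$. Then $\rho/(1+\rho)=(1-w)/2$ and $u=(4w/(1-w^2))^{1/a}$. Another integration by parts gives

$$I(t\phi_2')=\frac12\int_0^1\Big(\frac{4w}{1-w^2}\Big)^{1/a}dw=\frac{\beta_2}a.$$

Finally, for $z\in\mathbb R$ and $v>0$, consider

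$$\tfrac t2\big((1-z)^2+v\big)+\tfrac12(z^2+v-1-\log v).$$

Its unique minimum is $\phi_1(t)$, attained at $(z,v)=(t/(1+t),1/(1+t))$, where $z^2+v<1$. Its value at $(\rho,1-\rho^2)$ is $\phi_2(t)$. Hence $\phi_2>\phi_1$. $\square$

For $s>0$, put $t_\ell=s^a\lambda_\ell$ and $\rho_\ell=\rho(t_\ell)$. Let $\zeta_\ell$ be independent standard normal variables, independent of $X$. Define $X^{(1)}$ and $X^{(2)}$ by

$$\xi_\ell(X^{(1)})=\frac{t_\ell}{1+t_\ell}\xi_\ell(X)+\frac{\zeta_\ell}{\sqrt{1+t_\ell}},\qquad \xi_\ell(X^{(2)})=\rho_\ell\xi_\ell(X)+\sqrt{1-\rho_\ell^2}\,\zeta_\ell.$$

Note that $X^{(2)}$ has law $\mu$. Given $X=x$, the densities of these variables with respect to $\mu$ are

$$p_1(x,y)=e^{-s^a\|x-y\|^2/2+f_s(x)},\qquad p_2(x,y)=e^{-s^a\|x-y\|^2/2+g_s(x)+g_s(y)},$$

where

$$f_s(x)=\frac12\sum_\ell\Big(\log(1+t_\ell)+\frac{t_\ell}{1+t_\ell}\xi_\ell^2(x)\Big),\qquad g_s(x)=\frac12\sum_\ell\Big(\frac{\rho_\ell}{1+\rho_\ell}\xi_\ell^2(x)-\frac12\log(1-\rho_\ell^2)\Big).$$

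To see this, multiply the one-dimensional likelihood ratios. The products converge everywhere to finite limits, because $\rho_\ell\le t_\ell$, $\sum t_\ell<\infty$ and $\sum t_\ell\xi_\ell^2(x)=s^a\|x\|^2$. These limits are therefore the densities.

For each of the monotone functions $\phi=\phi_b$ and $\phi=t\phi_b'$, comparison with an integral gives $\sum_\ell\phi(t_\ell)\sim sI(\phi)$ as $s\to\infty$. Hence

$$Ef_s(X)\sim\beta_1s,\qquad 2Eg_s(X)\sim\beta_2s,\qquad E\,\frac{s^a}2\|X-X^{(b)}\|^2=\sum_\ell t_\ell\phi_b'(t_\ell)\sim\frac{\beta_bs}a. \tag{10}$$

Each random variable in (10) is a constant plus a weighted sum of independent $\chi_1^2$ variables. The weights lie in $[0,1]$ and have sum $O(s)$, so the variances are $O(s)$.

For $v>0$, define

$$s_b(v)=\frac v{\beta_b(1-1/a)},\qquad R_b^2(v)=\frac{2\beta_b}a\,s_b(v)^{1-a}.$$

Then $R_2(v)=c_aR_1(v)$. Taking $s=s_b(v)$ and letting $v\to\infty$, we obtain

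$$\frac{\|X-X^{(b)}\|}{R_b(v)}\to1,\qquad\frac{\log p_b(X,X^{(b)})}v\to1\qquad\text{in probability}. \tag{11}$$

Abbreviate $R_{b,n}=R_b(\log n)$.

**Lemma 5.** *Let $\gamma\in(0,1)$. Then $P(r_1\le R_{1,n}/\gamma)\to1$. If $\mu(Z_n)\to0$, then with probability tending to one, some $j\ne1$ satisfies $X_j\notin Z_n$ and $\|X_1-X_j\|\le R_{2,n}/\gamma$.*

*Proof.* Choose $\eta\in(0,1/2)$ with $(1-2\eta)^{(1-a)/2}<1/\gamma$, and take $s=s_b((1-2\eta)\log n)$. For $b=1$, set $Z_n=\emptyset$. Let

$$E_n(x)=\{y\notin Z_n:\ \|x-y\|\le R_{b,n}/\gamma,\ p_b(x,y)\le n^{1-\eta}\}.$$

By (11), and since $X^{(2)}\sim\mu$, we have $P(X^{(b)}\in E_n(X))\to1$. Thus $\int_{E_n(x)}p_b(x,y)\,\mu(dy)\ge1/2$ for all $x$ outside a set of vanishing measure. For these $x$ we have $\mu(E_n(x))\ge n^{\eta-1}/2$. The probability that $X_2,\dots,X_n$ all miss such a set tends to zero. $\square$

**Lemma 6.** *For $\gamma,\delta\in(0,1)$, there is a Borel set $A$ with $\mu(A)\ge1-\delta$ such that, uniformly in $x\in A$,*

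$$n\,\mu\big(B(x,\gamma R_{1,n})\big)\to0,\qquad n\,\mu\big(A\cap B(x,\gamma R_{2,n})\big)\to0.$$

*Proof.* Choose $\gamma'\in(\gamma,1)$ and put $\eta=(1-\gamma'^2)/(2a)$. Let $A$ consist of those $x$ that satisfy, for all integers $q\ge q_0$,

$$f_{s_1(q^2)}(x)\ge(1-\eta)\beta_1s_1(q^2),\qquad 2g_{s_2(q^2)}(x)\ge(1-\eta)\beta_2s_2(q^2).$$

By (10) and Chebyshev's inequality, each condition fails with probability $O(q^{-2})$. So $\mu(A)\ge1-\delta$ if $q_0$ is large.

Put $q=\lceil\sqrt{\log n}\rceil$ and $s=s_b(q^2)$. For large $n$ we have $q\ge q_0$ and $\gamma R_{b,n}\le\gamma'R_b(q^2)$. Let $x\in A$ and $\|x-y\|\le\gamma R_{b,n}$. If $b=2$, suppose also that $y\in A$. Then

$$\log p_b(x,y)\ge\beta_bs\big(1-\eta-\gamma'^2/a\big)=q^2+\eta\beta_bs.$$

Since $p_b(x,\cdot)$ integrates to one, the set of these $y$ has measure at most $e^{-q^2-\eta\beta_bs}=o(1/n)$. $\square$

*Proof of Theorem 5.* Lemma 4 gives $c_a>1$.

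(a) Choose $\gamma<1$ with $c\gamma^2>c_a$. Since $\delta$ is arbitrary in Lemma 6, we have $P(r_1>\gamma R_{1,n})\to1$. On this event $cr_1>R_{2,n}/\gamma$. Lemma 5 now shows that $\pi_n(Z_n)\to0$ whenever $\mu(Z_n)\to0$, and Theorem 3 applies.

(b) Choose $\gamma<1$ with $c<\gamma^2c_a$. By Lemma 5, $cr_1\le\gamma R_{2,n}$ with probability tending to one. Take $A$ from Lemma 6 and put $Z=A^c$. The second limit in that lemma gives (5), now along the whole sequence. Set

$$Y=\Phi(\xi_1(X))+1\{X\in A\}.$$

This function of $X$ has a continuous distribution, and $Y\le1$ exactly when $X\in Z$. Hence (7) holds with $F_n(1)\to\mu(Z)\le\delta$, which proves (b). $\square$
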